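# The Polygon Representation of Near-Minimum Cuts in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a weighted undirected graph with $n$ vertices, $m$ edges and minimum cut weight $\lambda$. For $\alpha\le 6/5$, Benczúr's polygon representation describes all cuts of weight less than $\alpha\lambda$, extending the cactus of minimum cuts. The cactus has been constructible in near-linear time since 2009, while the bound for the polygon representation has remained $\tilde O(n^2)$. We construct the polygon representation in $O(m\lg^4 n+n\lg^{10}n)$ time with high probability, for the whole range $1<\alpha\le 6/5$. The main tool is path reporting over trees with multidimensional weight vectors, which lets us search the crossing graph of the cuts without building it.

## 1 Introduction

The minimum cuts of a graph can all be read from a cactus of linear size [7]. Many applications also need the cuts that are slightly heavier, and these do not fit in a cactus. Benczúr [2] showed that up to $6/5$ times the minimum they can be drawn as diagonals of polygons. His representation has been used for connectivity augmentation [5], the traveling salesperson problem [17] and thin trees [18].

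Let $G=(V,E,w)$ be connected, with positive weights. A *cut* is a partition of $V$ into two nonempty *sides*. Given $\alpha>1$, a cut is *light* if its weight is less than $\alpha\lambda$. Two cuts *cross* if each side of one meets each side of the other. The *crossing graph* joins two light cuts when they cross. A component of it is *proper* if it has at least two cuts. The *atoms* of a family of cuts are the maximal vertex sets that none of its cuts splits.

A *polygon* for a proper component consists of a convex polygon, a diagonal for each cut, and an interior point for each atom, such that:

- **(P1)** No atom lies on one of these diagonals, and each diagonal separates the two sides of its cut.
- **(P2)** Among the cells formed by these diagonals, each polygon edge borders a different cell, and that cell contains an atom.

The atoms in (P2) are *outside* atoms, and the others are *inside* atoms. The *polygon representation* consists of a polygon for each proper component and a *hierarchy*. The hierarchy is a tree that stores all atoms and all uncrossed light cuts as vertex sets.

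Even a cycle has $\Theta(n^2)$ light cuts, so a near-linear algorithm must keep the set of diagonals implicit. Everything else will be explicit.

### 1.1 Previous Work

**Minimum and Near-Minimum Cuts.** Karger [15] finds a minimum cut in $O(m\lg^3 n)$ time. Gholami and Hajiaghayi [10] recently gave a linear-time algorithm with constant success probability. Karger and Panigrahi [16] construct the cactus in near-linear time, and He, Huang and Saranurak [13] do so in $O(m\lg^3 n)$ time.

For the polygon representation, the best bound we know of is Benczúr's randomized $\tilde O(n^2)$ [3]. Apers, Gawrychowski and Lee [1] compute in near-linear time the common refinement of all nontrivial $(1+\epsilon)$-near-minimum cuts, for small $\epsilon$. They present this as a step towards a faster construction of the polygon representation, which they leave open.

**Path Queries.** He, Munro and Zhou [12] introduced tree extraction for queries on paths of weighted trees. He and Kazi [11] treat the tree topology as one coordinate of an orthogonal range query. They remove the other coordinates with range trees whose subsets are represented by extractions. They do not consider cuts.

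### 1.2 Our Results

We give Monte Carlo algorithms that succeed with high probability and run in $O(m\lg^4 n+n\lg^{10}n)$ time. They compute:

- the atoms of every proper component and the hierarchy, for $\alpha$ up to any constant below $3/2$ (Theorem 8);
- for $\alpha\le 6/5$, all the polygons, with $O(\lg n)$-bit rational coordinates for every atom (Theorem 13);
- a structure that decides in $O(\lg^4 n)$ time whether a given diagonal represents a light cut (Theorem 14).

If all $k$ light cuts are wanted explicitly, listing them takes $k\lg^{O(1)}n$ additional time.

We first select $\tilde O(n)$ light cuts from which all others are obtained by taking unions. Each is determined by at most two edges of a spanning tree. Following the viewpoint of [11], we store such a cut at one of its tree edges and encode the other edge as a weight vector. Finding a cut that crosses a given cut then becomes a path reporting query (Lemma 7). This yields a spanning forest of the crossing graph of the selected cuts, along which we insert the diagonals one at a time.

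## 2 Preliminaries

**Notation.** We write $\lg$ for $\log_2$ and $[n]$ for $\{1,\dots,n\}$. Arithmetic on weights takes constant time. We name a cut by either side, and $\delta_H(S)$ is the set of edges of a graph $H$ that leave $S$.

All spanning trees are rooted at a fixed vertex $r$. A non-root node $u$ also names the edge to its parent. Its set of descendants, including $u$, is $D(u)$. The cut that contains exactly the tree edges $u\ne v$ is $D(u)\triangle D(v)$.

**Crossing Cuts.** We use the existence theorem for polygons.

**Lemma 1** ([2, 4]; see also [17, Section 4]). *If $\alpha\le 6/5$, every proper component has a polygon.*

The next fact is standard.

**Lemma 2.** *Let $\mathcal D$ be a family of at least two cuts that is connected under crossing. If a cut $X$ crosses no member of $\mathcal D$, then one side of $X$ lies within an atom of $\mathcal D$.*

*Proof.* Every member has a side contained in a side of $X$. For two crossing members these sides intersect, so by connectivity they all lie in the same side of $X$. No member splits the other side of $X$. ∎

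**Skeleton and Spanning Trees.** From now on $\alpha\le\alpha_0$ for a constant $\alpha_0<3/2$. The following is Karger's construction [14, 15].

**Lemma 3.** *In $O(m\lg^3 n)$ time we can compute, with high probability, the value $\lambda$, a multigraph $H$ on $V$ with $O(m\lg n)$ edges and edge connectivity $\lambda_H=\Theta(\lg n)$, and $\lambda_H$ spanning trees of $H$, such that every light cut contains fewer than $3\lambda_H/2$ edges of $H$ and at most two edges of one of the trees.*

*Proof.* Compute $\lambda$ by [15]. Cap the weights at $2\lambda$, which changes neither $\lambda$ nor the light cuts, and let $W\le 2m\lambda$ be their sum. Form $H$ from $s=\lceil CW\lg n/\lambda\rceil$ independent edges, drawn in proportion to capped weight. Put $\mu=s\lambda/W$, so that $C\lg n\le\mu\le C\lg n+1$.

Fix $\epsilon>0$ with $\alpha_0(1+\epsilon)\le\frac32(1-\epsilon)$. For each integer $j\ge1$, at most $n^{2j+2}$ cuts have weight in $[j\lambda,(j+1)\lambda]$ [14]. Each deviates from its expected size by more than a factor $1\pm\epsilon$ with probability at most $2e^{-\epsilon^2j\mu/3}$. For a large constant $C$, with high probability none does. Then $\lambda_H=(1\pm\epsilon)\mu$, and a light cut has fewer than $\alpha_0(1+\epsilon)\mu\le3\lambda_H/2$ edges.

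Gabow's algorithm [9] finds $\lambda_H$ spanning trees that use each edge at most twice, in $O(\lambda_H|E(H)|\lg n)$ time. Together they meet a light cut fewer than $3\lambda_H$ times, so one of them meets it at most twice. ∎

We assume from here on that this construction succeeded.

**Runs.** For each of these trees, we store the edges of $H$ as pairs of preorder ranks in a planar range tree. For a cut $S$ with at most two edges in that tree, we can then list up to $O(\lg n)$ edges of $\delta_H(S)$ in $O(\lg^2 n)$ time.

Identify $V$ with $[n]$ by the preorder of the first tree. A light cut contains $O(\lg n)$ edges of that tree. Each of its sides is therefore a union of $O(\lg n)$ intervals, which we call *runs* and obtain from $\delta_H(S)$. Boolean operations, containment tests and crossing tests on a constant number of light cuts then take $O(\lg n)$ time.

**Tree Extraction.** For a node set $X$ of a tree $T$, the *extraction* $T_X$ [12] consists of $X$ and a dummy root. The parent of a node in $T_X$ is its lowest proper ancestor in $X$, or the dummy root if it has none. The *view* of a node $x$ of $T$ is its lowest ancestor in $X$, possibly $x$ itself, with the same default.

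## 3 Path Reporting with Deletions

We adapt the range tree reduction of [11], adding deletions and a bound on construction time. A path is *vertical* if one end is an ancestor of the other.

**Lemma 4.** *Let $N=n^{O(1)}$ records be attached to the nodes of an $n$-node tree $T$, each with a weight vector in $[n]^2$. After $O(n+N\lg^3 n)$ preprocessing time, each of the following takes $O(\lg^3 n)$ time:*

- *deleting a record;*
- *finding a record on a given vertical path with weight vector in a given rectangle, or reporting that there is none.*

*Proof.* Build a two-dimensional range tree on the weight vectors. Each record lies in $O(\lg^2 n)$ canonical subsets, and each rectangle is the union of $O(\lg^2 n)$ of them.

For a canonical subset, let $X$ be the set of nodes carrying its records. Build $T_X$ by scanning $X$ in preorder with a stack, and list the records at their nodes. The preorder intervals of the sets $D(x)$, $x\in X$, divide $[n]$ into at most $2|X|+1$ ranges on which the view is constant. A view is thus found by binary search.

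When deletions empty the list of a node, merge that node into its parent in $T_X$ using union–find. To query a canonical subset, take the view of the lower end of the path and perform a find. This gives the lowest ancestor that still has a record in the subset, and its depth in $T$ tells whether it is on the path. Each operation costs $O(\lg n)$ per subset. ∎

## 4 Generating Cuts

The sweep in the next proof is that of Bhardwaj, Molina Lovett and Sandlund [6]. Confining the second tree edge to a few paths follows Mukhopadhyay and Nanongkai [19]. Keeping only extreme cuts is in the spirit of [16].

**Lemma 5.** *In $O(m\lg^4 n+n\lg^6 n)$ time we can compute a family $\mathcal G$ of $O(n\lg^4 n)$ distinct light cuts, called generators, with the following property. If a light cut is not a generator, then each of its two sides equals $S_1\cup S_2$, where $S_1$ and $S_2$ are sides of two crossing generators.*

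*Each generator comes with its edges in $H$, its runs, and a tree of Lemma 3 in which it has at most two edges.*

*Proof.* We treat each tree $T$ of Lemma 3 separately. Call $v\ne u$ a *partner* of $u$ if $D(u)\triangle D(v)$ is light. For an edge $e$ of $G$ or $H$, let $P_e$ be the tree path between its ends.

*Witnesses.* For each $u$, choose $\lceil3\lambda_H/2\rceil$ edges of $\delta_H(D(u))$ as its witnesses, or all of them if there are fewer. We claim that each partner $v$ lies on $P_e$ for some witness $e$ of $u$. Otherwise all witnesses belong to
$$\delta_H(D(u)\triangle D(v))=\delta_H(D(u))\triangle\delta_H(D(v)).$$
If there are $\lceil3\lambda_H/2\rceil$ witnesses, this contradicts Lemma 3. If there are fewer, the two sets on the right are disjoint. The cut then has at least $2\lambda_H$ edges, again a contradiction.

*Pieces.* Split $T$ into heavy paths and build a balanced binary tree over each. The nodes of these binary trees define *canonical paths*, any two of which are nested or edge-disjoint. Every tree path is a disjoint union of $O(\lg^2 n)$ canonical paths. Decompose $P_e\setminus\{u\}$ in this way for each witness $e$ of $u$. Call the resulting $O(\lg^3 n)$ canonical paths the *pieces* of $u$.

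The generators are the light cuts $D(u)$, and the cuts $D(u)\triangle D(v)$ in which $v$ is the first or last partner of $u$ in one of its pieces. Over all trees there are $O(n\lg^4 n)$ of them.

*Correctness.* A light cut that is not a generator has exactly two edges $u,v$ in some tree. Let $J$ be a piece of $u$ containing $v$, and let $I$ be a piece of $v$ containing $u$. Since $u\notin J$ and $v\notin I$, they are not nested, so they are disjoint. Also $J$ lies on a path through $u$, and $I$ lies on a path through $v$. Hence $I$ and $J$ are disjoint subpaths of a single tree path.

For $x\in I$, let $A_x$ be the component of $T-x$ away from $J$. For $y\in J$, let $B_y$ be the component of $T-y$ away from $I$. The sets $A_x$ form a chain, and so do the sets $B_y$. Moreover $A_x\cap B_y=\emptyset$, and $A_x\cup B_y$ is a side of the cut with tree edges $x,y$.

Put $A=A_u$ and $B=B_v$. The extreme partners of $u$ in $J$ give sets $B^-\subseteq B\subseteq B^+$. Those of $v$ in $I$ give $A^-\subseteq A\subseteq A^+$. Then
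$$A\cup B=(A\cup B^-)\cup(A^-\cup B)=(A\cup B^+)\cap(A^+\cup B),$$
and the four bracketed sets are sides of generators. The first two intersect, and so do the complements of the last two. Thus each side of our cut is the union of two intersecting sides of generators. These are not nested, as our cut is not a generator, and their union is not $V$. So they cross.

*Time.* Number $T$ in preorder with heavy children first. A canonical path is then an interval, and each $P_e$ consists of $O(\lg n)$ intervals. Sweep $u$ through this order, maintaining the array of weights of the cuts $D(u)\triangle D(v)$, indexed by $v$.

An edge $e\in E$ contributes $w(e)$ to the positions on $P_e$ while $u\notin P_e$, and to the other positions while $u\in P_e$. It changes state $O(\lg n)$ times, and each change is $O(\lg n)$ range additions. A segment tree supports a range addition in $O(\lg n)$ time. It finds the first or last entry below $\alpha\lambda$ in an interval in the same time. An extra position that lies on no $P_e$ holds the weight of $D(u)$.

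The updates cost $O(m\lg^4 n)$ over all trees. Finding the generators, computing their descriptions and removing duplicates by sorting cost $O(n\lg^6 n)$. ∎

**Lemma 6.** *Let $\mathcal C$ be a proper component and let $\mathcal D=\mathcal C\cap\mathcal G$.*

*(a) For every cut in $\mathcal C\setminus\mathcal D$, the generators given by Lemma 5 belong to $\mathcal D$.*

*(b) $\mathcal D$ has at least two members, is connected under crossing, and has the same atoms as $\mathcal C$.*

*Moreover, every uncrossed light cut is a generator or has an atom of a proper component as a side.*

*Proof.* Let $S=S_1\cup S_2$ be as in Lemma 5. A cut that crosses $S$ crosses $S_1$ or $S_2$. Otherwise Lemma 2 would put one of its sides within an atom of $\{S_1,S_2\}$, and so within a side of $S$. This proves (a), which gives $|\mathcal D|\ge2$ and the equality of atoms.

It also lets us replace an interior cut $S$ of a walk in the crossing graph by $S_1$, $S_2$ or both. Doing so for one non-generator at a time shows that $\mathcal D$ is connected.

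Now suppose that $S$ is uncrossed. Both its sides are unions of atoms of the component containing $S_1$ and $S_2$. By Lemma 2, one side is a single atom. ∎

## 5 Crossing Components

The generators may still form quadratically many crossing pairs. We search among them with path queries.

**Lemma 7.** *A spanning forest of the crossing graph of $\mathcal G$ can be computed in $O(n\lg^{10}n)$ time.*

*Proof.* Both sides of a light cut $X$ induce connected subgraphs of $H$, since a disconnected side would give $|\delta_H(X)|\ge2\lambda_H$. Hence $X$ crosses a cut $S$ if and only if there are edges $ab,cd\in\delta_H(S)$ such that

$(*)$ $a,b$ lie on one side of $X$, and $c,d$ lie on the other.

For each tree of Lemma 3, build the structure of Lemma 4 on the generators assigned to it. Give node $v$ the vector $\mathbf w(v)$ consisting of the first and last preorder ranks in $D(v)$. A generator $D(u)\triangle D(v)$ has two records: one at $u$ with vector $\mathbf w(v)$, and one at $v$ with vector $\mathbf w(u)$. A generator $D(u)$ is the same cut as $D(u)\triangle D(r)$, and has one record, at $u$, with vector $\mathbf w(r)$.

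Fix distinct vertices $a,b,c,d$. Define the *type* of a node $u$ as $D(u)\cap\{a,b,c,d\}$. The cut $D(u)\triangle D(v)$ satisfies $(*)$ exactly when the types of $u$ and $v$ have symmetric difference $\{a,b\}$ or $\{c,d\}$. In that case one of its records is at a node of nonempty type.

The nodes of a given nonempty type form a vertical path, found by $O(1)$ lowest common ancestor queries. The type of $v$ is determined by comparing the two entries of $\mathbf w(v)$ with four preorder ranks. Prescribing it therefore confines $\mathbf w(v)$ to $O(1)$ rectangles. So $O(1)$ queries per tree find a stored generator satisfying $(*)$, if there is one.

Now run a graph search on $\mathcal G$, deleting the records of each generator when it is discovered. To scan $S$, try every tree and every pair of vertex-disjoint edges of $\delta_H(S)$, repeating each query until it fails. Every successful query discovers a new generator, and each scan has $O(\lg^3 n)$ failed queries. The search takes $O(|\mathcal G|\lg^6 n)$ time. ∎

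**Theorem 8.** *Let $1<\alpha\le\alpha_0$ for a constant $\alpha_0<3/2$. The atoms of all proper components and the uncrossed light cuts can be computed and stored in a hierarchy of $O(n)$ words, in $O(m\lg^4 n+n\lg^{10}n)$ time with high probability.*

*Proof.* By Lemma 6, the trees of Lemma 7 with at least two nodes span the families $\mathcal D$ of the proper components. The isolated generators are uncrossed.

*Atoms.* The *pattern* of a vertex records its side in each cut of $\mathcal D$. The ends of the runs of $\mathcal D$ divide $[n]$ into $O(|\mathcal D|\lg n)$ *segments* on which the pattern is constant. Give each cut a random string of $\Theta(\lg n)$ bits. The *fingerprint* of a pattern is the exclusive or of the strings of the cuts in which it differs from the pattern of $r$. With high probability, the polynomially many patterns that we use have distinct fingerprints. One sweep computes the fingerprints of all segments, and sorting groups the segments into atoms.

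*Structure.* Let $a$ be an atom of a proper component $\mathcal C$. No light cut crosses $a$: the cuts of $\mathcal C$ do not split it, and all others have a side within an atom of $\mathcal C$ by Lemma 2. Applying Lemma 2 again, the cut $a$ has a side within an atom of each proper component.

Hence atoms and uncrossed light cuts are pairwise non-crossing. Their sides avoiding $r$, together with the singletons and $V$, form a laminar family. Its inclusion tree is the hierarchy.

No member of this family has two atoms of $\mathcal C$ on each side. So the atoms of $\mathcal C$ that avoid $r$ are exactly the children of one node. Different proper components have different sets of atoms by Lemma 2, and so they use different nodes. The total size is $O(n)$.

*Construction.* Process the sides avoiding $r$ of all atoms and isolated generators, by increasing size and without duplicates. Keep one representative vertex of each currently maximal set in a search tree. A new set adopts the sets whose representatives fall in its runs.

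To obtain the weights of all cuts in the hierarchy, charge each edge of $G$ to the lowest common ancestor of its ends and take subtree sums. By Lemma 6, the light cuts among them are all the uncrossed light cuts. ∎

## 6 Constructing the Polygons

Let $\alpha\le6/5$. Fix a proper component $\mathcal C$ with generators $\mathcal D$, and a polygon $\Pi$ from Lemma 1. The algorithm does not know $\Pi$.

A diagonal splits the interior of a polygon into two open convex *caps*, one for each side of its cut. If two diagonals of $\Pi$ cross in the interior, outside atoms show that their cuts cross. Otherwise exactly one pair of their caps is disjoint, and the corresponding sides are disjoint.

Keep only the diagonals of $\mathcal D$, and pull apart coinciding ends without creating crossings. The result is the *diagram*, a cyclic sequence of $2|\mathcal D|$ distinct ends in which every side of every cut has an *arc*. For non-crossing cuts, disjoint arcs correspond to disjoint sides. If $p$ is not an end of $X$, let $X_p$ be the side of $X$ whose arc contains $p$.

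We first recover the diagram. The next lemma is a form of the exclusion of 3-cycles in [4]. It keeps inside atoms from disturbing our tests.

**Lemma 9.** *If three cuts of $\mathcal C$ cross pairwise, then with respect to them every vertex has one of the six patterns that occur along the boundary of $\Pi$.*

*Proof.* Regard patterns as vectors in $\{0,1\}^3$. The six boundary patterns alternate in parity, and outside atoms realize all of them. A seventh pattern would complete a parity class. This gives four nonempty vertex classes, any two separated by exactly two of the three cuts.

An edge joining two of these classes lies in two of the cuts. Any other edge leaving one of the classes lies in at least one cut. So the three cuts weigh at least $4\lambda$ in total. But they weigh less than $18\lambda/5$. ∎

**Lemma 10.** *Let $X,Z\in\mathcal D$ both cross $P\in\mathcal D$, and let $p$ be an end of $P$. Given $X_p$, we can determine $Z_p$ in $O(\lg n)$ time.*

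*Proof.* Let $Y$ be a side of $P$. We show that $Z_p$ is the only side of $Z$ whose intersection with $Y$ is nested with $X_p\cap Y$. This can be tested on the runs.

The arcs of $X_p$ and $Z_p$ both contain $p$, and both miss the other end of $P$. If $X$ and $Z$ do not cross, $X_p$ and $Z_p$ are therefore nested. If they cross, one of $X_p\setminus Z_p$ and $Z_p\setminus X_p$ does not occur along the arc of $Y$. By Lemma 9 it has no vertex in $Y$, so the intersections are nested.

Next, follow the arc of $Y$ from $p$. Its first outside atom lies in $X_p\cap Z_p$, and its last lies in neither set. Hence $X_p\cap Y$ and $Y\setminus Z_p$ are not nested. ∎

We now insert the cuts along a spanning tree, as Fulkerson and Gross [8] do for overlapping intervals.

**Lemma 11.** *The diagram can be computed, up to reflection, in $O(|\mathcal D|\lg^2 n)$ time.*

*Proof.* Insert the cuts in the order of their discovery in Lemma 7, keeping the ends in a balanced search tree with ranks. The first two cuts cross, and their diagram is unique up to reflection.

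A later cut $S$ crosses a placed cut $P$, which in turn crosses a placed cut $Q$. For each side $Y$ of $P$, exactly one end $s$ of $S$ lies in the arc of $Y$. Let this arc start at $p$. We read $Q_p$ from the current diagram and obtain $S_p$ by Lemma 10.

We locate $s$ within the arc by binary search. To compare $s$ with an end $x$ of a placed cut $X$, there are three cases.

1. *$X$ does not cross $S$.* Exactly one side of $S$ contains a side of $X$, and its arc contains both ends of $X$. So $x$ precedes $s$ if and only if that side is $S_p$.
2. *$X$ crosses $S$ but not $P$.* Both ends of $X$ lie in the arc of $Y$, with $s$ between them. So $x$ precedes $s$ if and only if it is the earlier end.
3. *$X$ crosses both.* We know that $P_s=Y$. Lemma 10, applied to the cuts $P$ and $X$ crossing $S$, gives $X_s$. As $x$ is the only end of $X$ in the arc, $s$ precedes $x$ if and only if $X_s=X_p$.

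Each of the $O(\lg n)$ comparisons takes $O(\lg n)$ time. ∎

A *gap* is the space between two consecutive ends of the diagram. It has a pattern, given by the arcs that contain it. Different gaps have different patterns, since two gaps separated by no cut would disconnect $\mathcal D$. Call a gap *occupied* if its pattern is that of an atom. We find the occupied gaps by computing fingerprints around the diagram.

Define a new polygon $\Pi^*$ with one edge for each of the $h$ occupied gaps, in cyclic order, and with vertices $(i,i^2)$ for $0\le i<h$. The ends between two consecutive occupied gaps go to the common vertex of the two edges.

Every edge of $\Pi$ lies in an occupied gap. So the cuts of $\mathcal D$ receive distinct diagonals of $\Pi^*$, with the same crossings and the same disjoint pairs of caps as in $\Pi$.

It remains to place the atoms. The first claim below corresponds to the deformability of polygons studied in [4].

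**Lemma 12.** *For an atom $a$, let $K(a)$ be the intersection of the caps in $\Pi^*$ of all sides of cuts of $\mathcal D$ that contain $a$. Then $K(a)\ne\emptyset$. Placing each atom $a$ anywhere in $K(a)$ makes $\Pi^*$ a polygon for $\mathcal C$.*

*Proof.* By Helly's theorem, it suffices to show that any three of the caps meet. Any two meet, since their sides share $a$.

Suppose that two of the three diagonals do not cross. If their caps are nested, we are back to two caps. Otherwise their caps meet in the band between the two diagonals. The third cap is connected and meets both caps, so it meets the band.

If the three diagonals cross pairwise, Lemma 9 shows that $a$ has a boundary pattern. The three caps then meet next to a polygon edge. Thus $K(a)\ne\emptyset$, and (P1) holds for $\mathcal D$.

Now take a cut in $\mathcal C\setminus\mathcal D$. By Lemma 6, each of its sides is a union $S_1\cup S_2$ of sides of two crossing cuts of $\mathcal D$. The edges of $\Pi^*$ whose atoms lie in that side therefore form an arc with at least three edges. The arcs of the two sides are complementary, so they define a diagonal.

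The cap of $S_1\cup S_2$ contains the caps of $S_1$ and $S_2$, and hence the points of all atoms on that side. As this holds for both sides, (P1) follows.

Finally, the atom of an occupied gap is on the same side of every diagonal as its polygon edge. Different edges have different patterns. This proves (P2). ∎

**Theorem 13.** *For $1<\alpha\le6/5$, the polygon representation can be computed in $O(m\lg^4 n+n\lg^{10}n)$ time with high probability. The hierarchy, the polygons and the positions of the atoms occupy $O(n)$ words, and all coordinates are rationals of $O(\lg n)$ bits.*

*Proof.* By Theorem 8 and Lemmas 11 and 12, we only need a point of each $K(a)$.

The line through polygon vertices $i$ and $j$ is $y=(i+j)x-ij$. Each cut of $\mathcal D$ imposes one open halfplane on the runs of one side, and the opposite halfplane on the runs of the other. Build a balanced tree over the segments from the proof of Theorem 8, and assign each run with its halfplane to $O(\lg n)$ nodes. Add the halfplanes that define $\Pi^*$ at the root. At each node, store the envelope of the upper bounds on $y$ and the envelope of the lower bounds. This takes $O(|\mathcal D|\lg^3 n)$ time.

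The constraints of $K(a)$ are those stored at the ancestors of any one segment of $a$. Let $\varphi(x)$ be the least upper bound minus the greatest lower bound at abscissa $x$. This function is concave and can be evaluated in $O(\lg^2 n)$ time. It is positive exactly on the projection of $K(a)$.

That projection is a nonempty open interval whose ends are fractions with denominators at most $2h$. It therefore has length at least $1/(4h^2)$ and contains a multiple of $1/(8h^2)$. Maximize $\varphi$ over these multiples in $[0,h-1]$, by binary search on successive differences, and take $y$ midway between the two bounds. This costs $O(\lg^3 n)$ time per atom. ∎

## 7 Diagonal Queries

We finally show how to access the diagonals.

**Theorem 14.** *Within the time of Theorem 13 we can build a structure that, given two non-adjacent vertices of a polygon, decides in $O(\lg^4 n)$ time whether their diagonal represents a light cut. If so, it returns the weight and the runs of the cut. All $k$ light cuts, with the diagonals of the crossed ones, can be listed in $k\lg^{O(1)}n$ further time.*

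*Proof.* At each polygon vertex, keep the generator arcs that start there and those that end there, sorted by length. Also store the edges of $G$ as weighted points of $[n]^2$ in a range tree, so that a rectangle sum takes $O(\lg^2 n)$ time.

Consider a query with arc from $i$ to $j$. Among the generator arcs contained in it, take the longest that starts at $i$ and the longest that ends at $j$. Reject unless both exist and they share an edge. Let $R_1$ and $R_2$ be their sides. Compute the weight of $R_1\cup R_2$ from its runs with $O(\lg^2 n)$ rectangle sums, and accept if this cut is light.

Suppose that the diagonal represents a light cut, with side $S$ on this arc. If the cut is a generator, then $R_1=R_2=S$. Otherwise $S=S_1\cup S_2$, where the arc of $S_1$ starts at $i$ and that of $S_2$ ends at $j$. Nested arcs have nested caps, so (P1) gives $S_1\subseteq R_1\subseteq S$ and $S_2\subseteq R_2\subseteq S$. Hence $R_1\cup R_2=S$, and we accept.

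Conversely, an accepted cut is light and has at least two outside atoms on each side. By Lemma 2 it belongs to the component, and its outside atoms show that its diagonal joins $i$ and $j$.

To list the cuts, let the sweep of Lemma 5 report every partner in every piece, as well as the light cuts $D(u)$. Each light cut is reported at least once and at most $O(\lg^2 n)$ times. For a non-generator, the stored extreme partners give its two crossing generators in polylogarithmic time. If the union of their arcs omits at least two polygon edges, it gives the diagonal of the cut. Otherwise the cut is uncrossed, by Lemma 6(a). ∎
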